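\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CB}{\mathbb{C}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Dominant principal parts and the second jet of semicomplete vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghys has asked whether a semicomplete holomorphic vector field must have non-zero second jet at an isolated zero. We prove that it must, in every dimension, under a weak non-degeneracy condition on the Newton diagram. The condition holds for all coefficients when the diagram is simplicial, and for generic coefficients whatever the diagram. The proof rests on two results which require no non-degeneracy. First, an isolated zero with vanishing linear part always has, on some invariant coordinate subspace, a weighted principal part whose logarithmic components are algebraically independent. Second, for a semicomplete vector field, any balance of a principal part gives rise to a convergent separatrix. The question with no hypothesis on the diagram is not settled here.
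\end{abstract}

\tableofcontents

\section{Introduction}

Semicomplete vector fields, introduced by Rebelo \cite{rebelo} and in an earlier guise by Palais \cite{palais}, are the local models for holomorphic flows on complex manifolds. A question of Ghys, often quoted as a conjecture, asks whether such a vector field always has non-zero second jet at an isolated zero. The answer is yes in dimensions one and two \cite{rebelo}. In this paper we give an affirmative answer in every dimension for vector fields which satisfy a weak non-degeneracy condition with respect to their Newton diagram.

Semicompleteness restricts what can happen along loops in complex time. Given a holomorphic vector field $X$ and a path $\tau:[0,1]\rightarrow\CB$, consider the differential equation
\begin{equation}\label{along}
x'(\theta)=\tau'(\theta)\,X(x(\theta)).
\end{equation}
If $X$ is semicomplete and $\tau$ is closed, then every solution is closed. For $d\geq1$, the vector field $s^{d+1}\partial_{s}$ has the solution $s=(-d\,t)^{-1/d}$, so it is semicomplete only when $d=1$. For essentially this reason, Ghys's conjecture holds for every vector field with a \emph{separatrix}, that is, an invariant analytic curve through the zero.

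In dimension two a separatrix is provided by the theorem of Camacho and Sad \cite{cs}. This is the basis of Rebelo's theorem, which was followed by the classification of Ghys and Rebelo \cite{gr}. In dimension three separatrices need not exist \cite{gml}, and the classical theorems on reduction of singularities \cite{pan,mp} go no further than dimension three. The conjecture is known when the first non-zero homogeneous component of $X$ has an isolated zero (see \cite{guillot}). Rebelo and Reis \cite{rr} have proved it for compact complex threefolds carrying at least two linearly independent holomorphic vector fields.

Our separatrices are obtained from power-law solutions of weighted principal parts. The use of such solutions goes back to Kovalevskaya, and is developed in \cite{yoshida,bruno,kf}. The difficulty for our purposes is to show that one exists. The usual notion of Newton non-degeneracy (see \cite{bm}, and \cite{fgm} for recent work on separatrices of non-degenerate foliations in the plane) forbids every principal part from vanishing off the coordinate hyperplanes. This is restrictive: it fails, whatever the coefficients, if some edge of the diagram consists of two monomials of a single component of $X$. We instead single out certain principal parts by means of a residue identity, and impose a weaker condition on these alone.

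The paper is arranged as follows. Section \ref{background} collects the facts we need about semicomplete vector fields and periodic flows.

Section \ref{newton} concerns Newton diagrams, and makes no use of semicompleteness. To $X=\sum_{j}X_{j}\partial_{j}$ we attach the map $\ell=(X_{1}/x_{1},\dots,X_{n}/x_{n})$. A vector $w$ of positive integer weights selects from $\ell$ its terms of lowest weighted degree $d(w)$. These form a Laurent polynomial map $\ell_{w}:(\CB^{*})^{n}\rightarrow\CB^{n}$. We call $w$ \emph{dominant} if $d(w)>0$ and the components of $\ell_{w}$ are algebraically independent. After restricting $X$ to a coordinate subspace, we may assume that it is \emph{irreducible}, meaning that no proper non-zero coordinate subspace is invariant.

\begin{thm}[Theorem \ref{dominant}]
Every irreducible germ of a holomorphic vector field with an isolated zero and vanishing linear part has a dominant weight.
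\end{thm}

In Section \ref{separatrix} we consider \emph{balances}, which are solutions of the equation $\ell_{w}=w$, or of one of its truncations to a face. In general the series solution attached to a balance contains logarithms, and a balance on a proper face need not extend to the whole principal part. We show that semicompleteness removes both difficulties, because it makes an auxiliary flow periodic.

\begin{thm}[Theorem \ref{balance}]
Let $X$ be a semicomplete germ, and let $w$ be a weight with $d(w)>0$ which admits a balance. Then $X$ has a separatrix, parametrised by a curve $\gamma$ with $X(\gamma(s))=s^{2}\gamma'(s)$, and the second jet of $X$ is non-zero.
\end{thm}

Section \ref{second} combines these results. If $w$ is dominant, then $\ell_{w}$ has dense image, so its values approach $w$. They can fail to produce a balance only if they approach $w$ through the cancellation of unbounded terms. We say that $X$ is \emph{tame} when this does not happen for any dominant weight (Definition \ref{tame}).

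\begin{thm}[Theorem \ref{main}]
Let $X$ be a semicomplete germ on $(\CB^{n},0)$ with an isolated zero, whose restriction to some minimal non-zero invariant coordinate subspace is tame. Then the second jet of $X$ is non-zero. If the linear part of $X$ vanishes, then $X$ has a smooth separatrix on which it equals $s^{2}\partial_{s}$.
\end{thm}

Tameness involves only finitely many Taylor coefficients. It holds for Newton non-degenerate vector fields in the usual sense, for all vector fields with simplicial Newton diagram, and for generic vector fields with any prescribed monomials (Proposition \ref{criteria} and Corollary \ref{generic}).

These results fall short of the full conjecture. Tameness depends on the coordinates, and can fail for an isolated zero (Example \ref{wild}). We do not know whether every semicomplete vector field with an isolated zero satisfies our hypothesis in suitable coordinates. What we obtain for arbitrary vector fields is a necessary condition: a counterexample must exhibit the cancellation described above in every coordinate system.

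\section{Background on semicomplete vector fields}\label{background}

\subsection{Semicompleteness and loops in complex time}

All vector fields in this paper are holomorphic, and germs are taken at the origin of $\CB^{n}$. The $k$-jet of $X$ vanishes precisely when $|X(x)|=O(|x|^{k+1})$. We begin with Rebelo's definition \cite{rebelo}.

\begin{defn}
A vector field $X$ on a complex manifold $U$ is \textbf{semicomplete} if for each $p\in U$ there are a connected open neighbourhood $\Omega_{p}$ of $0$ in $\CB$ and an integral curve $\varphi_{p}:\Omega_{p}\rightarrow U$, with $\varphi_{p}(0)=p$, such that $\varphi_{p}(t_{k})$ leaves every compact subset of $U$ whenever $t_{k}\in\Omega_{p}$ converges to a point of $\partial\Omega_{p}$. A germ is semicomplete if it has a semicomplete representative.
\end{defn}

The germs of a complete vector field are semicomplete. In particular, our results apply to holomorphic vector fields on compact complex manifolds. We use semicompleteness only through the following property.

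\begin{defn}
Let $X$ be a vector field on $U$, and let $\tau:[0,1]\rightarrow\CB$ be a smooth path. A \textbf{solution along $\tau$} is a map $x:[0,1]\rightarrow U$ satisfying Equation \eqref{along}. We call $X$ \textbf{univalent} if $\tau(0)=\tau(1)$ implies $x(0)=x(1)$ for every such solution.
\end{defn}

The next lemma is standard, its last item being due to Ghys and Rebelo \cite{gr}. We include the short proof.

\begin{lemma}\label{univ}
\leavevmode
\begin{enumerate}
\item Semicomplete vector fields are univalent.
\item Univalence is preserved by biholomorphisms, by multiplication by constants, and by restriction to open subsets or invariant submanifolds.
\item Let $X_{k}$ be univalent vector fields on open subsets of $\CB^{n}$. Suppose that on each compact subset of $\CB^{n}$ they are eventually defined and converge uniformly to $X$. Then $X$ is univalent on $\CB^{n}$.
\end{enumerate}
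\end{lemma}

\begin{proof}
For the first item, let $x$ be a solution along a closed path $\tau$. We may assume that $\tau(0)=0$, and we put $p=x(0)$. By uniqueness of solutions, $x=\varphi_{p}\circ\tau$ for as long as $\tau$ remains in $\Omega_{p}$. The path $\tau$ cannot reach $\partial\Omega_{p}$, since $x([0,1])$ is compact. Hence $x(1)=\varphi_{p}(0)=p$.

The second item is immediate. For the third, let $x$ be a solution of $X$ along a closed path $\tau$. For large $k$, the solution of $X_{k}$ along $\tau$ with initial point $x(0)$ exists on $[0,1]$, and these solutions converge to $x$. Each of them is closed, so $x$ is closed.
\end{proof}

\subsection{Periodic flows}

Near a zero of a vector field, the flow is defined for any prescribed bounded interval of time. The following definition therefore makes sense.

\begin{defn}
A vector field $Z$ is \textbf{periodic} at a zero $p$ if every solution $z:[0,1]\rightarrow\CB^{N}$ of $z'=2\pi i\,Z(z)$ with $z(0)$ sufficiently close to $p$ is closed.
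\end{defn}

Periodic vector fields are linearisable, by the classical averaging argument of Cartan and Bochner. We need the following consequence.

\begin{lemma}\label{periodic}
Let $Z$ be periodic at $p$. Let $f$ be a holomorphic function near $p$ with $f(p)=0$, $df_{p}\neq0$ and $Zf=kf$ for a constant $k$. Then there is a germ of a holomorphic curve $\Gamma$ with $\Gamma(0)=p$, $f(\Gamma(s))=s$ and
\[
Z(\Gamma(s))=ks\,\Gamma'(s).
\]
\end{lemma}

\begin{proof}
Take coordinates centred at $p$, let $A$ be the linear part of $Z$, and let $\phi_{\theta}$ be the flow of $2\pi iZ$. Since $\phi_{1}$ is the identity, $e^{2\pi iA}$ is the identity, and so $A$ is diagonalisable. The map
\[
h:=\int_{0}^{1}e^{-2\pi i\theta A}\phi_{\theta}\,d\theta
\]
is tangent to the identity and satisfies $h\circ\phi_{\theta}=e^{2\pi i\theta A}h$. It therefore conjugates $Z$ to the linear vector field $A$.

The equation $Zf=kf$ gives $df_{p}\circ A=k\,df_{p}$, so $df_{p}$ annihilates every eigenvector whose eigenvalue is not $k$. As $df_{p}\neq0$, there is an eigenvector $\xi$ of eigenvalue $k$ with $df_{p}(\xi)\neq0$. The vector field $Z$ is tangent to the smooth curve $h^{-1}(\CB\xi)$, on which $f$ is a coordinate. Let $\Gamma$ be the parametrisation by this coordinate. The displayed equation then follows from $Zf=kf$.
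\end{proof}

\section{Newton diagrams}\label{newton}

\subsection{Basic definitions}

Let $T:=(\CB^{*})^{n}$. For $s\in\CB^{*}$, $u\in\ZB^{n}$ and $x\in\CB^{n}$ we write $s^{u}x:=(s^{u_{1}}x_{1},\dots,s^{u_{n}}x_{n})$. For $\lambda\in\CB^{n}$ we write $D_{\lambda}:=\sum_{j}\lambda_{j}x_{j}\partial_{j}$. Every non-zero germ $X=\sum_{j}X_{j}\partial_{j}$ has a unique expansion
\[
X=\sum_{v\in S}x^{v}D_{\lambda_{v}},\hspace{7mm}\lambda_{v}\in\CB^{n}\setminus\{0\},
\]
where the \emph{support} $S$ consists of integer vectors with entries at least $-1$. For any finite subset $\Psi$ of $S$ we put
\[
X_{\Psi}:=\sum_{v\in\Psi}x^{v}D_{\lambda_{v}},\hspace{7mm}\ell_{\Psi}(x):=\sum_{v\in\Psi}x^{v}\lambda_{v}.
\]
Thus $X_{\Psi}$ is a polynomial vector field on $\CB^{n}$, and $\ell_{\Psi}:T\rightarrow\CB^{n}$ is the corresponding truncation of $\ell:=(X_{1}/x_{1},\dots,X_{n}/x_{n})$.

\begin{defn}
A \textbf{weight} is a vector $w\in\ZB^{n}$ whose entries are positive and have greatest common divisor $1$. Its \textbf{degree} is $d(w):=\min_{v\in S}\langle w,v\rangle$, and $S_{w}$ denotes the finite set on which this minimum is attained. We write $X_{w}:=X_{S_{w}}$ and $\ell_{w}:=\ell_{S_{w}}$, and call $X_{w}$ a \textbf{principal part} of $X$. A \textbf{face} of $S_{w}$ is the subset of $S_{w}$ on which $\langle u,\cdot\rangle$ is minimal, for some $u\in\ZB^{n}$.
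\end{defn}

Taking $u=0$ shows that $S_{w}$ is a face of itself. The convex hulls of the sets $S_{w}$ make up the \emph{Newton diagram} of $X$. We call the diagram \emph{simplicial} if every $S_{w}$ is affinely independent.

Principal parts arise as limits of rescalings. Suppose that $X$ is defined on a neighbourhood $U$ of the origin, fix a weight $w$, and put $d=d(w)$. For $s\neq0$, let $X^{s}$ be $s^{-d}$ times the pullback of $X$ by $y\mapsto s^{w}y$, so that
\begin{equation}\label{rescale}
X^{s}(y)=s^{-d}\,s^{-w}X(s^{w}y)=\sum_{v\in S}s^{\langle w,v\rangle-d}\,y^{v}D_{\lambda_{v}}.
\end{equation}
This expression is holomorphic on the open set
\[
W:=\{(s,y)\in\CB\times\CB^{n}:s^{w}y\in U\},
\]
which contains $\{0\}\times\CB^{n}$, and $X^{0}=X_{w}$. Lemma \ref{univ} now gives the following.

\begin{lemma}\label{principal}
If $X$ is univalent near the origin, then each principal part $X_{w}$ is univalent on $\CB^{n}$.\qed
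\end{lemma}

Many principal parts carry little information. For example, $x^{v}D_{\lambda}$ is complete whenever $v\in\NB^{n}$ and $\langle v,\lambda\rangle=0$, however large $v$ may be. The principal parts of interest to us are the following ones.

\begin{defn}
A weight $w$ is \textbf{dominant} if $d(w)>0$ and the image of $\ell_{w}:T\rightarrow\CB^{n}$ has non-empty interior.
\end{defn}

The second condition says that $\ell_{w}$ is a dominant morphism of algebraic varieties, or equivalently that its components are algebraically independent.

\begin{rmk}\label{finite}
If $w$ is dominant, then $S_{w}$ spans $\RB^{n}$, since otherwise $\ell_{w}$ would be invariant under a one-parameter subgroup of $T$. There are only finitely many weights of positive degree for which $S_{w}$ spans $\RB^{n}$. Indeed, such a weight is determined by $S_{w}$. Every element of $S_{w}$ is minimal in $S$ for the componentwise order, and $S$ has finitely many minimal elements by Dickson's lemma.
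\end{rmk}

\subsection{The existence of a dominant weight}

For $I\subset\{1,\dots,n\}$, let $\CB^{I}$ be the coordinate subspace on which $x_{j}=0$ for all $j\notin I$. It is \emph{invariant} if $X_{j}$ vanishes identically on $\CB^{I}$ for all $j\notin I$.

\begin{defn}
A germ $X$ is \textbf{irreducible} if no coordinate subspace other than $\{0\}$ and $\CB^{n}$ is invariant.
\end{defn}

The restriction of any germ to a minimal non-zero invariant coordinate subspace is irreducible.

We will use the following form of the residue theorem \cite[Ch.~5, Sec.~1]{gh}. Let $G$ be a holomorphic map from a neighbourhood of a closed ball $\overline{B}\subset\CB^{n}$ to $\CB^{n}$, with no zeros on $\partial B$ and only simple zeros in $B$. Then
\begin{equation}\label{residue}
\sum_{x\in B,\;G(x)=0}\frac{1}{\det DG(x)}=c_{n}\int_{\partial B}\frac{\sum_{j}(-1)^{j-1}\,\overline{G}_{j}\bigwedge_{k\neq j}d\overline{G}_{k}}{|G|^{2n}}\wedge dx_{1}\wedge\dots\wedge dx_{n},
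\end{equation}
where $c_{n}$ depends only on $n$. What matters for us is that the right hand side stays bounded under small perturbations of a map with no zeros on $\partial B$.

\begin{thm}\label{dominant}
Let $X$ be an irreducible germ with an isolated zero at the origin and vanishing linear part. Then $X$ has a dominant weight.
\end{thm}

We prove this by following the zeros of $G_{E}:=X-D_{E}$ as $E\in\CB^{n}$ tends to zero. Fix a closed ball $\overline{B}$ about the origin in which $X$ has no other zero. Fix also a polydisc $V$ about $0\in\CB^{n}$ so small that $|G_{E}|$ is bounded away from zero on $\partial B$, uniformly for $E\in V$. We first describe the zeros for generic $E$.

\begin{lemma}\label{discriminant}
After shrinking $V$, there is a holomorphic function $\Delta\not\equiv0$ on $V$ with the following property. If $\Delta(E)\neq0$, then all zeros of $G_{E}$ in $B$ are simple, and all of them except the origin lie in $T$.
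\end{lemma}

\begin{proof}
The analytic set $\Sigma:=\{(x,E)\in B\times V:G_{E}(x)=0\}$ is proper over $V$. Let $\Sigma'\subset\Sigma$ be the union of the locus where $\det DG_{E}(x)=0$ with the closure of the locus where $x\neq0$ and $x\notin T$. This is an analytic subset, so its image in $V$ is analytic by Remmert's proper mapping theorem. It suffices to show that this image has measure zero. We divide the points $(x,E)$ of $\Sigma'$ into three types.

Suppose first that $x=0$. Since $X$ has no linear part, we have
\begin{equation}\label{jac0}
\det DG_{E}(0)=(-1)^{n}E_{1}\cdots E_{n}.
\end{equation}
If this is non-zero, then $\Sigma$ coincides with $\{0\}\times V$ near $(0,E)$, by the implicit function theorem, and $(0,E)\notin\Sigma'$. Points of the first type therefore satisfy $E_{1}\cdots E_{n}=0$.

Suppose next that $x\in T$. The components of $G_{E}$ are $x_{j}(\ell_{j}(x)-E_{j})$, so $\ell(x)=E$ and
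\begin{equation}\label{jac}
\det DG_{E}(x)=J(x):=\det\big(x_{k}\,\partial_{k}\ell_{j}(x)\big)_{j,k}.
\end{equation}
Thus $E$ is a critical value of $\ell$. Such values form a null set by Sard's theorem.

Suppose finally that $I:=\{i:x_{i}\neq0\}$ is non-empty and proper. By irreducibility, there is $j\notin I$ such that $X_{j}$ does not vanish identically on $B\cap\CB^{I}$. Since $x_{j}=0$, the equation $G_{E}(x)=0$ gives $X_{j}(x)=0$, so $x$ lies in a fixed null subset of $B\cap(\CB^{*})^{I}$. The vector $(E_{i})_{i\in I}=(X_{i}(x)/x_{i})_{i\in I}$ lies in the image of that subset under a holomorphic map to $\CB^{I}$. This image is again null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
Choose a closed polydisc $\overline{P}\subset T$ on which the lowest order homogeneous part of $\Delta$ does not vanish. For sufficiently small $\epsilon_{0}$, we then have $\Delta(\epsilon e)\neq0$ whenever $e\in P$ and $0<|\epsilon|<\epsilon_{0}$. By Lemma \ref{discriminant}, the non-zero zeros of $G_{\epsilon e}$ form a finite unramified covering of this set of pairs $(\epsilon,e)$. The base has infinite cyclic fundamental group, so the covering becomes trivial after a substitution $\epsilon=s^{r}$ with $r\geq1$. The zeros are then given by holomorphic maps $x^{1}(s,e),\dots,x^{N}(s,e)$ with values in $B\cap T$.

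These maps are bounded, so they extend holomorphically across $s=0$. There they are zeros of $X$, and hence vanish. No component of $x^{i}$ vanishes off the connected hypersurface $s=0$, so we can write
\[
x^{i}(s,e)=s^{w^{i}}y^{i}(s,e),
\]
where $w^{i}$ has positive integer entries, and $y^{i}$ is holomorphic with values in $T$, including at $s=0$. By construction,
\begin{equation}\label{branch}
\ell\big(s^{w^{i}}y^{i}(s,e)\big)=s^{r}e.
\end{equation}
Differentiating with respect to $e$ and taking determinants gives
\[
J(x^{i}(s,e))\,\delta_{i}(s,e)=s^{rn},\hspace{7mm}\delta_{i}:=\det\bigg(\frac{1}{y^{i}_{k}}\frac{\partial y^{i}_{k}}{\partial e_{l}}\bigg)_{k,l}.
\]
Each $\delta_{i}$ is holomorphic across $s=0$.

We now apply Equation \eqref{residue} to $G_{s^{r}e}$. By Equations \eqref{jac0} and \eqref{jac}, the quantity
\[
\frac{1}{s^{rn}}\bigg(\frac{(-1)^{n}}{e_{1}\cdots e_{n}}+\sum_{i=1}^{N}\delta_{i}(s,e)\bigg)
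\]
is bounded as $s\rightarrow0$. Consequently
\[
\sum_{i=1}^{N}\delta_{i}(0,e)=\frac{(-1)^{n+1}}{e_{1}\cdots e_{n}}\neq0.
\]
There is therefore an index $i$ for which $\delta_{i}(0,\cdot)$ is not identically zero. For this index, the image of $e\mapsto y^{i}(0,e)$ has non-empty interior in $T$.

Write $w^{i}=qw$, where $q$ is a positive integer and $w$ is a weight. By Equation \eqref{rescale}, we can rewrite Equation \eqref{branch} as
\[
s^{q\,d(w)}\big(\ell_{w}(y^{i}(0,e))+O(s)\big)=s^{r}e.
\]
The non-zero Laurent polynomial map $\ell_{w}$ cannot vanish on an open set, so $\ell_{w}(y^{i}(0,e))$ is not identically zero. Comparing leading terms, we find that $q\,d(w)=r>0$ and that $\ell_{w}(y^{i}(0,e))=e$ for all $e\in P$. The image of $\ell_{w}$ thus contains $P$, and $w$ is dominant.
\end{proof}

\begin{rmk}
The use of a residue identity to force the existence of a useful singular point is the idea behind the theorem of Camacho and Sad \cite{cs}. Guillot \cite{guillot} uses identities of this kind for the radial orbits of homogeneous vector fields. In the proof above no blow-up is chosen in advance, since the weight is read off from the zeros of $X-D_{E}$.
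\end{rmk}

\section{The separatrix of a balance}\label{separatrix}

\subsection{A periodic flow at infinite time}

Throughout this section $w$ is a weight whose degree $d=d(w)$ is positive.

\begin{defn}
A \textbf{balance} of $w$ is a pair $(\Psi,c)$, consisting of a face $\Psi$ of $S_{w}$ and a point $c\in T$, such that $\ell_{\Psi}(c)=w$.
\end{defn}

Equivalently, the curve $s\mapsto s^{w}c$ is invariant under $X_{\Psi}$, and $X_{\Psi}$ restricts on it to $s^{d+1}\partial_{s}$. Along this curve the time is $-s^{-d}/d$, so the origin is reached at infinite time. Loops around infinity in the time plane give the following periodicity.

\begin{lemma}\label{closed}
Let $X$ be univalent on a neighbourhood $U$ of the origin, and consider the vector field
\[
Z:=s\,\partial_{s}+X^{s}(y)-D_{w}(y)
\]
on $W$, where $X^{s}$ is as in Equation \eqref{rescale}. Then every solution $z:[0,1]\rightarrow W$ of $z'=2\pi i\,Z(z)$ is closed.
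\end{lemma}

\begin{proof}
Write $z=(s,y)$, so that $s(\theta)=s(0)e^{2\pi i\theta}$. Suppose first that $s(0)\neq0$, and put $x:=s^{w}y$ and $\tau:=-s^{-d}/d$. Then
\[
x'=2\pi i\,s^{w}\big(D_{w}(y)+X^{s}(y)-D_{w}(y)\big)=2\pi i\,s^{-d}X(x)=\tau'X(x).
\]
Thus $x$ is a solution along the closed path $\tau$, and so $x$ is closed. Since $s$ is closed, so is $y=s^{-w}x$. The case $s(0)=0$ follows by continuous dependence on the initial point.
\end{proof}

\subsection{From balances to separatrices}

For homogeneous vector fields, the linearisation forced by semicompleteness along a radial orbit is exploited in \cite{guillot}. We use such a linearisation twice: once to move a balance off a proper face, and once to pass from the principal part to the full vector field.

\begin{thm}\label{balance}
Let $X$ be univalent near the origin (for instance, semicomplete), and let $w$ be a weight of positive degree which admits a balance. Then $d(w)=1$, and there is a germ of a holomorphic curve $\gamma(s)=s^{w}(c'+O(s))$, with $c'\in T$, such that
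\[
X(\gamma(s))=s^{2}\gamma'(s).
\]
The second jet of $X$ is non-zero. If the first jet of $X$ vanishes, then $\gamma'(0)\neq0$.
\end{thm}

\begin{proof}
Let $(\Psi,c)$ be a balance. We first find a point $c'\in T$ with $\ell_{w}(c')=w$. Choose $u\in\ZB^{n}$ such that $\Psi$ is the subset of $S_{w}$ on which $\langle u,\cdot\rangle$ attains its minimum $m$, and put
\[
F_{\epsilon}:=\sum_{v\in S_{w}}\epsilon^{\langle u,v\rangle-m}\,y^{v}D_{\lambda_{v}}.
\]
This is polynomial in $(\epsilon,y)$, and $F_{0}=X_{\Psi}$. For $\epsilon\neq0$, the vector field $F_{\epsilon}$ is $\epsilon^{-m}$ times the pullback of $X_{w}$ by $y\mapsto\epsilon^{u}y$. By Lemmas \ref{principal} and \ref{univ}, every $F_{\epsilon}$ is therefore univalent on $\CB^{n}$.

Each $F_{\epsilon}$ is unchanged by the rescaling of Equation \eqref{rescale}. Applying Lemma \ref{closed} to $F_{\epsilon}$, we see that all solutions on $[0,1]$ of $y'=2\pi i\,(F_{\epsilon}-D_{w})(y)$ are closed. Now regard $F_{\epsilon}(y)-D_{w}(y)$ as a vector field in the variables $(\epsilon,y)$. It annihilates the function $\epsilon$, it vanishes at $(0,c)$, and it is periodic there. Lemma \ref{periodic}, with $f=\epsilon$ and $k=0$, provides a curve of zeros $(\epsilon,c(\epsilon))$ with $c(0)=c$. For small $\epsilon\neq0$ we have $c(\epsilon)\in T$, and the vanishing of the vector field reads
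\[
\ell_{w}\big(\epsilon^{u}c(\epsilon)\big)=\epsilon^{m}w.
\]
Choose $\rho$ with $\rho^{d}=\epsilon^{-m}$. Since $\ell_{w}(\rho^{w}y)=\rho^{d}\ell_{w}(y)$, the point $c':=\rho^{w}\epsilon^{u}c(\epsilon)$ satisfies $\ell_{w}(c')=w$.

The vector field $Z$ of Lemma \ref{closed} therefore vanishes at $(0,c')$, and is periodic there. Lemma \ref{periodic}, now with $f=s$ and $k=1$, provides a holomorphic curve $(s,y(s))$ with $y(0)=c'$ and
\[
s\,y'(s)=X^{s}(y(s))-D_{w}(y(s)).
\]
For $\gamma(s):=s^{w}y(s)$, this equation becomes $X(\gamma(s))=s^{d+1}\gamma'(s)$.

Next we show that $d=1$. Let $s_{0}\neq0$ be small, and put $s(\theta):=s_{0}e^{2\pi i\theta/d}$. Then $\gamma(s(\theta))$ is a solution along the closed path $\tau=-s(\theta)^{-d}/d$. By univalence, $\gamma(e^{2\pi i/d}s_{0})=\gamma(s_{0})$ for all small $s_{0}$. The $j$th component of $\gamma$ has leading term $c'_{j}s^{w_{j}}$ with $c'_{j}\neq0$, so $d$ divides every $w_{j}$. Hence $d=1$.

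Finally, let $a:=\min_{j}w_{j}$. As $s\rightarrow0$, the norm of $\gamma(s)$ is comparable to $|s|^{a}$, and that of $X(\gamma(s))=s^{2}\gamma'(s)$ is comparable to $|s|^{a+1}$. If $|X(x)|=O(|x|^{k})$, it follows that $ka\leq a+1$. This is impossible for $k=3$, so the second jet is non-zero. For $k=2$ it forces $a=1$, and then $\gamma'(0)\neq0$.
\end{proof}

\section{The second jet of a semicomplete vector field}\label{second}

\subsection{Tame vector fields}

For a dominant weight, the map $\ell_{w}$ attains almost every value. It remains to examine the particular value $w$. By an \emph{arc} we mean a map
\[
x(s)=s^{u}(c+O(s)),\hspace{7mm}u\in\ZB^{n},\quad c\in T,
\]
from a punctured disc to $T$, whose components are meromorphic at $s=0$. Let $m$ be the minimum of $\langle u,\cdot\rangle$ on $S_{w}$, and let $\Psi$ be the face on which it is attained. Then
\begin{equation}\label{arc}
\ell_{w}(x(s))=s^{m}\big(\ell_{\Psi}(c)+O(s)\big).
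\end{equation}

\begin{defn}\label{tame}
A \textbf{cancelling arc} for $w$ is an arc along which $\ell_{w}(x(s))\rightarrow w$ as $s\rightarrow0$, although some monomial $x(s)^{v}$ with $v\in S_{w}$ is unbounded. The germ $X$ is \textbf{tame} if none of its dominant weights has a cancelling arc.
\end{defn}

In the notation of Equation \eqref{arc}, the unboundedness means that $m<0$. Cancelling arcs are the only obstruction to the existence of a balance.

\begin{prop}\label{alternative}
Every dominant weight has a balance or a cancelling arc.
\end{prop}

\begin{proof}
Let $w$ be dominant. The image of $\ell_{w}$ contains a non-empty Zariski open subset of $\CB^{n}$. Choose an affine line $L$ through $w$ which meets this subset. There is an irreducible algebraic curve $C\subset T$ which $\ell_{w}$ maps dominantly to $L$. This map extends to a surjection from the smooth projective model of $C$ onto the projective completion of $L$. Choose a point lying over $w$, and a local parameter $s$ at that point. The coordinates $x_{j}$ are non-zero meromorphic functions of $s$, so they define an arc along which $\ell_{w}\rightarrow w$.

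Since $w\neq0$, Equation \eqref{arc} shows that $m\leq0$. If $m<0$, the arc is cancelling. If $m=0$, then $\ell_{\Psi}(c)=w$, and $(\Psi,c)$ is a balance.
\end{proof}

We now give conditions which exclude cancelling arcs. For a Laurent polynomial $f$ and $u\in\ZB^{n}$, let $\ini_{u}f$ be the sum of those terms of $f$ whose exponents minimise $\langle u,\cdot\rangle$. A system $f_{1},\dots,f_{n}$ satisfies \emph{Bernstein's condition} if, for every $u\neq0$, the polynomials $\ini_{u}f_{1},\dots,\ini_{u}f_{n}$ have no common zero in $T$. Among systems with fixed finite sets of exponents, those which violate this condition lie in a proper algebraic subset of the space of coefficients \cite{bernstein}.

\begin{prop}\label{criteria}
A dominant weight $w$ has no cancelling arc in each of the following cases.
\begin{enumerate}
\item For every face $\Psi$ of $S_{w}$, the vector field $X_{\Psi}$ has no zero in $T$.
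\item The set $S_{w}$ is affinely independent.
\item The components of $\ell_{w}-w$ satisfy Bernstein's condition.
\end{enumerate}
In particular, every germ with simplicial Newton diagram is tame.
\end{prop}

\begin{proof}
Along a cancelling arc, $m<0$ and $\ell_{w}$ is bounded, so $\ell_{\Psi}(c)=0$ by Equation \eqref{arc}. This is excluded in the first case.

In the second case, $S_{w}$ has at most $n$ elements, because it lies in a hyperplane. By dominance, the vectors $\lambda_{v}$ with $v\in S_{w}$ span $\CB^{n}$, so they are linearly independent. No $\ell_{\Psi}$ can then vanish on $T$, and we are in the first case.

In the third case, let $f_{j}$ be the $j$th component of $\ell_{w}-w$, and suppose that $x(s)$ is a cancelling arc, so that $u\neq0$. Since $d(w)>0$, we have $0\notin S_{w}$, and $f_{j}$ has the non-zero constant term $-w_{j}$. The minimum $m_{j}$ of $\langle u,\cdot\rangle$ on the exponents of $f_{j}$ is therefore at most zero. But
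\[
f_{j}(x(s))=s^{m_{j}}\big(\ini_{u}f_{j}(c)+O(s)\big)
\]
tends to zero. Hence $\ini_{u}f_{j}(c)=0$ for every $j$, contradicting Bernstein's condition.
\end{proof}

\subsection{Ghys's conjecture for tame vector fields}

We can now assemble the main theorem.

\begin{thm}\label{main}
Let $X$ be a semicomplete germ on $(\CB^{n},0)$ with an isolated zero at the origin. Suppose that, in some system of holomorphic coordinates, the restriction of $X$ to a minimal non-zero invariant coordinate subspace is tame. Then the second jet of $X$ is non-zero. If the linear part of $X$ vanishes, then $X$ has a smooth separatrix on which it equals $s^{2}\partial_{s}$.
\end{thm}

\begin{proof}
We may assume that the linear part of $X$ vanishes. Let $Y$ be the restriction in the statement. It is irreducible, has an isolated zero and vanishing linear part, and is univalent by Lemma \ref{univ}. By Theorem \ref{dominant}, $Y$ has a dominant weight. Since $Y$ is tame, this weight has a balance by Proposition \ref{alternative}. Theorem \ref{balance} shows that $Y$ has non-zero second jet, and a smooth separatrix on which it equals $s^{2}\partial_{s}$. Both conclusions pass from $Y$ to $X$.
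\end{proof}

The theorem applies to generic vector fields with any prescribed monomials.

\begin{cor}\label{generic}
Fix subsets $A_{1},\dots,A_{n}$ of $\NB^{n}$, and consider the germs with components
\[
X_{j}=\sum_{\alpha\in A_{j}}a_{j,\alpha}x^{\alpha},\hspace{7mm}a_{j,\alpha}\neq0.
\]
There is a non-zero polynomial $R$ in finitely many of the $a_{j,\alpha}$ such that the conclusions of Theorem \ref{main} hold for every such germ which is semicomplete, has an isolated zero, and satisfies $R\neq0$.
\end{cor}

\begin{proof}
The invariant coordinate subspaces are determined by the sets $A_{j}$. Restricting to a minimal one, we may assume that our germs are irreducible. We may also assume that they are non-zero, as there is otherwise nothing to prove. The support $S$ is determined by the $A_{j}$, so by Remark \ref{finite} all dominant weights belong to a fixed finite set of weights of positive degree.

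Fix $w$ in this set. The exponents occurring in the components of $\ell_{w}-w$ are fixed. Their constant terms are $-w_{j}$, and their remaining coefficients are distinct members of the family $a_{j,\alpha}$. Among all systems with these exponents, consider the Zariski closure of the set of those which violate Bernstein's condition. It is a proper algebraic subset, invariant under multiplying each equation by a non-zero constant. It therefore cannot contain all systems with constant terms $-w_{j}$. Hence there is a non-zero polynomial $R_{w}$ in the remaining coefficients such that $\ell_{w}-w$ satisfies Bernstein's condition whenever $R_{w}\neq0$. Let $R$ be the product of the $R_{w}$, and apply Proposition \ref{criteria} and Theorem \ref{main}.
\end{proof}

We end with three examples. In the first, the lowest order homogeneous component need give no information at all.

\begin{ex}
Let $n\geq2$, read indices modulo $n$, and consider
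\[
X=x^{v}D_{\lambda}+\sum_{i=1}^{n}a_{i}x_{i}^{k_{i}}\partial_{i+1},
\]
where $v\in\NB^{n}$ has total degree at least $2$, $\lambda\neq0$, $a_{i}\neq0$ and $k_{i}\geq3$. Writing $\mathbf{e}_{i}$ for the standard basis vectors, the support consists of $v$ and the linearly independent vectors $v_{i}:=k_{i}\mathbf{e}_{i}-\mathbf{e}_{i+1}$. Suppose that $v$ is not on the affine hyperplane through the $v_{i}$. Then the Newton diagram is simplicial, and $X$ is irreducible.

The zero at the origin is isolated. Indeed, at a zero of $X$ the vanishing of $x_{i+1}$ implies that of $x_{i}$, so every other zero lies in $T$. There it solves the equations $a_{i}x^{v_{i}-v}=-\lambda_{i+1}$, which have finitely many solutions because the $v_{i}-v$ are linearly independent. By Theorem \ref{main}, $X$ is not semicomplete on any neighbourhood of the origin. Yet if $\langle v,\lambda\rangle=0$ and the $k_{i}$ are large, the first homogeneous component of $X$ is complete.
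\end{ex}

\begin{ex}
The second jet in Theorem \ref{main} cannot be replaced by the first. The vector field $y^{2}\partial_{x}+x^{2}\partial_{y}$ is irreducible, with an isolated zero and simplicial Newton diagram. Its solutions lie on the cubics $x^{3}-y^{3}=\mathrm{const}$ and are elliptic or rational functions of time, so it is semicomplete. The weight $(1,1)$ is dominant, and the point $c=(1,1)$ is a balance, corresponding to the separatrix $x=y$.
\end{ex}

\begin{ex}\label{wild}
A dominant weight need not have a balance. Consider
\[
F=(x^{2}+y^{2})(x\partial_{y}-y\partial_{x}),\hspace{7mm}X=F+x^{N}\partial_{x}+y^{N}\partial_{y},\hspace{7mm}N\geq4.
\]
The germ $X$ is irreducible and has an isolated zero. For $w=(1,1)$ we have $X_{w}=F$ and
\[
\ell_{w}=(x^{2}+y^{2})\,(-y/x,\;x/y),
\]
so $w$ is dominant. The vector field $F$ is complete and has vanishing second jet, so by Theorem \ref{balance} the weight $w$ has no balance. By Proposition \ref{alternative} it has a cancelling arc, and $X$ is not tame in these coordinates. This particular $X$ fails to be semicomplete by Rebelo's theorem \cite{rebelo}. To prove Ghys's conjecture in full by the present method, one would have to deal with cancelling arcs in higher dimensions, which we have not been able to do.
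\end{ex}

\end{document}
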